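\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\dist}{dist}

\title{The exact last-iterate rate of the Polyak step size\\ for every relaxation sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case accuracy of the last iterate of the projected subgradient method with the Polyak step size $h_k=t_k(f(x^k)-f^\star)/\|g^k\|^2$, for every number of iterations $N$ and all $t_1,\dots,t_N\in(0,2)$. It is given by a scalar recursion and is attained by a piecewise linear function. If subgradients are bounded by $B$, the initial distance to a minimizer is at most $R$, and $t_k=t$, it equals $BR\big(\frac t2+\frac{2-t}{4t^2N}+\mathcal O(N^{-2})\big)$, so it does not tend to zero. In particular, the $\mathcal O(N^{-1/4})$ bound stated by Zamani and Glineur for $t=1$ holds if and only if $N\le4$. We give the correct value for all $N$. Even on a fixed function of two variables, convergence can be arbitrarily slow.

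We then study three ways to recover a rate. Linearly decreasing $t_k$ give the optimal accuracy $BR/\sqrt{N+1}$. The best sequences $t_k$ that do not depend on $N$ give the order $N^{-1/3}$. Replacing $\|g^k\|$ by the largest subgradient norm seen so far gives an exact rate of order $N^{-(2-t)/4}$ for each $t\in(0,2)$, which for $t=1$ is the expression of Zamani and Glineur.
\end{abstract}

\noindent\textbf{Key words.} nonsmooth convex optimization, subgradient method, Polyak step size, last iterate, worst-case analysis, convex feasibility

\smallskip
\noindent\textbf{MSC codes.} 90C25, 90C60, 49J52

\section{Introduction}\label{sec:intro}

Subgradient methods are the basic tool for minimizing a nondifferentiable convex function, and in practice the point they return is usually the last one computed. We work with the problem
\begin{equation}\label{P}
\min_{x\in X}f(x),
\end{equation}
where $X\subseteq\mathbb R^n$ is closed and convex and $f$ is convex. Our standing assumptions are as follows. At each $x\in X$, the subdifferential $\partial f(x)$ is nonempty and its elements have norm at most $B$. The solution set $X^\star$ contains a point $x^\star$ with $\|x^1-x^\star\|\le R$, where $x^1$ is the starting point of Algorithm~\ref{alg}. The optimal value is denoted by $f^\star$.

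\begin{algorithm}[ht]
\caption{Projected subgradient method}\label{alg}
\textbf{Inputs:} $X$, $f$, a starting point $x^1\in X$ and an iteration count $N$.\\[2pt]
For $k=1,\dots,N$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Pick $g^k\in\partial f(x^k)$ and a step size $h_k$.
\item Put $x^{k+1}=\Pi_X(x^k-h_kg^k)$, where $\Pi_X$ is the Euclidean projection onto $X$.
\end{enumerate}
\textbf{Output:} $x^{N+1}$.
\end{algorithm}

When $f^\star$ is known, the standard choice is the step size of Polyak \cite{polyak},
\begin{equation}\label{polyak}
h_k=\frac{t_k\,(f(x^k)-f^\star)}{\|g^k\|^2},\qquad t_k\in(0,2),
\end{equation}
with $h_k=0$ if $x^k$ is optimal. We call $t_1,t_2,\dots$ the \emph{relaxation sequence}. The rule needs neither $B$ nor $R$. For constant $t_k$, the values $f(x^k)$ converge to $f^\star$, and the best of the first $N$ iterates has accuracy $\mathcal O(BR/\sqrt N)$.

The last iterate is harder to analyze, because $f(x^k)$ need not decrease. For step sizes fixed in advance it is now well understood. The usual choices lose a logarithmic factor \cite{harvey,shamir}, which can be removed when $N$ is known \cite{jain,zg-last} but not otherwise \cite{ks}. The role of the dimension is studied in \cite{beretta}. For the step size \eqref{polyak}, the reference result is due to Zamani and Glineur \cite[Theorem 2.3]{zg}; see its discussion in \cite{he,adagrad}. It states that for $t_k=1$,
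\begin{equation}\label{ZG}
f(x^{N+1})-f^\star\le BR\,Z_N,\qquad
Z_N=\frac1{\sqrt{2N+1}}\prod_{i=1}^N\Big(\frac{4i^2}{4i^2-1}\Big)^i=\Theta(N^{-1/4}).
\end{equation}
They also construct an instance on which equality holds.

The proof of \eqref{ZG} relies on the assertion that, in the worst case, every $g^k$ has norm $B$. This assertion is false. The displacement $h_kg^k$ does not change when $f-f^\star$ is multiplied by a positive constant. Hence the method can take a long step from a point where the gap and the subgradient are both tiny, and land where $f$ is steep. Example~\ref{ex} shows that this already contradicts \eqref{ZG} in the plane.

This paper solves the worst-case problem with no restriction on the subgradient norms beyond the bound $B$. In Section~\ref{sec:exact}, we obtain the exact rate for every $N$ and every relaxation sequence. In Section~\ref{sec:const}, we evaluate it for $t_k=t$. The limit is $tBR/2$, and \eqref{ZG} is valid precisely for $N\le4$. We also rule out rates with a constant depending on $f$.

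Section~\ref{sec:adaptive} deals with variants that do have a rate. The bound $BR/\sqrt{N+1}$ for $t_k=1-\frac k{N+1}$ is stated in \cite[Theorem 3.2]{zg}, with a proof resting on the same assertion. We show that this bound is nevertheless true. We then find the best order, $N^{-1/3}$, for sequences that do not depend on $N$. Finally, we show that a nondecreasing denominator in \eqref{polyak} restores \eqref{ZG}, and we extend this exact rate to all $t\in(0,2)$. Section~\ref{sec:feas} applies the last result to greedy projections.

\subsection{Notation and preliminaries}

We write $e_1,e_2,\dots$ for the standard unit vectors and $a_+=\max\{a,0\}$. Replacing $f$ by $(f(R\,\cdot)-f^\star)/(BR)$ and $X$ by $X/R$, we assume in all lemmas and proofs that
\[
f^\star=0,\qquad B=R=1,
\]
and we write $f^k=f(x^k)$. Since the method stops moving at a minimizer, we may assume $f^k>0$ when proving upper bounds. The following inequality is classical.

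\begin{lemma}\label{lem:basic}
Let $x\in X$, $g\in\partial f(x)$, $G\ge\|g\|$ with $G>0$, $t\in(0,2)$ and $h=tf(x)/G^2$. Then $x^+=\Pi_X(x-hg)$ satisfies
\[
\|x^+-z\|^2\le\|x-z\|^2-h\big((2-t)f(x)-2f(z)\big),\qquad z\in X.
\]
\end{lemma}
\begin{proof}
We have $\|x^+-z\|\le\|x-hg-z\|$. Expand the square and use $\langle g,x-z\rangle\ge f(x)-f(z)$ and $h\|g\|^2\le tf(x)$.
\end{proof}

Take $z\in X^\star$ and note that $h_k\ge t_kf^k$ under \eqref{polyak}. It follows that $\|x^k-z\|$ is nonincreasing and
\begin{equation}\label{fejer}
\sum_k t_k(2-t_k)(f^k)^2\le1.
\end{equation}

Our main tool is the Pasch--Hausdorff envelope (see \cite[Chapter 9]{rw}),
\[
E(x,s)=\inf_{z\in X}\big\{f(z)+s\|z-x\|\big\},\qquad x\in\mathbb R^n,\ s>0.
\]
By a \emph{minorant} we mean an affine function $\ell$ with $\ell\le f$ on $X$. We use the following elementary facts.
\begin{itemize}
\item[(E1)] $E(x^1,s)\le s$, $E(\Pi_X(y),s)\le E(y,s)$, and $E(x,1)=f(x)$ for $x\in X$. The last equality holds because $f$ is $1$-Lipschitz on $X$.
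\item[(E2)] $E(x,s)$ is the maximum of $\ell(x)$ over minorants with $\|\nabla\ell\|\le s$. Indeed, such a minorant satisfies $\ell(x)\le f(z)+s\|z-x\|$ for $z\in X$. Conversely, $E(\cdot,s)$ is convex, $s$-Lipschitz and at most $f$ on $X$, so a linearization of it at $x$ gives equality.
\item[(E3)] $\liminf_{s\to0}E(x,s)/s\ge\dist(x,X^\star)$ for $x\in X$. Indeed, if $0<r<\dist(x,X^\star)$, then $f$ has a positive minimum on $\{z\in X:\|z-x\|\le r\}$, so $E(x,s)\ge sr$ for small $s$.
\end{itemize}

\section{Exact convergence rate of the Polyak step size (arbitrary $t_k$)}\label{sec:exact}

We begin with an example in which the final error is close to $t_N/2$, however large $N$ is. The method idles for $N-1$ iterations and then takes one long step. Similar mechanisms are used for other step size rules in \cite{ks,adagrad}.

\begin{example}\label{ex}
Let $\psi(v)$ be equal to $v$ for $v\ge0$, to $v^2/2$ on $[-1,0]$, and to $-v-\frac12$ for $v\le-1$. Take $v_1\in(0,1)$, and put $c=\sqrt{1-v_1^2}$ and $v_{k+1}=(1-t_k/2)v_k$. The numbers $\theta_0=\frac12$ and $\theta_k=v_k^2/(2c+2v_k)$, $k\ge1$, decrease strictly. Choose $\varepsilon\in(\theta_N,\theta_{N-1})$ and let
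\[
f(x)=\max\{\psi(x_2),\ \varepsilon(x_1-x_2)\},\qquad X=\mathbb R^2,\qquad x^1=(c,-v_1).
\]
Then $f$ is convex and $1$-Lipschitz, $f^\star=f(0)=0$, and $\|x^1\|=1$. At the point $(c,-v_k)$, only the first term is active if $k<N$, and only the second if $k=N$. Thus $x^k=(c,-v_k)$ for $k\le N$, and
\[
f(x^{N+1})\ge x^{N+1}_2=\tfrac{t_N}2(c+v_N)-v_N .
\]
The right-hand side tends to $t_N/2$ as $v_1\to0$.
\end{example}

We now define the exact rate. For $0<s\le s'\le1$, call the pair $(s,s')$ a \emph{jump} if $2s^2<1-s/s'$, and put
\[
\bar\delta(s,s')=\sqrt{(1-s^2)(s'^2-s^2)}-s^2,\qquad
\delta(s,s')=\begin{cases}\frac12\big(\frac{s'}s-1\big)&\text{if $(s,s')$ is a jump},\\[2pt] \bar\delta(s,s')&\text{otherwise.}\end{cases}
\]
A \emph{path} is a sequence $0<s_1\le\dots\le s_N\le s_{N+1}=1$. We set
\begin{equation}\label{W}
F_k=s_1\prod_{j<k}\big(1+t_j\delta(s_j,s_{j+1})\big)_+,\qquad
W(t_1,\dots,t_N)=\sup_{\text{paths}}F_{N+1}.
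\end{equation}
Equivalently, $W=U_{N+1}(1)$, where
\begin{equation}\label{U}
U_1(s)=s,\qquad U_{k+1}(s')=\sup_{0<s\le s'}\big(1+t_k\delta(s,s')\big)_+U_k(s).
\end{equation}
The main theorem requires three lemmas.

\begin{lemma}\label{lem:delta}
Let $0<s\le s'\le1$ and $b=\sqrt{s'^2-s^2}$. Then
\begin{equation}\label{deltamax}
\delta(s,s')=\max\Big\{\frac{bu-s^2}{s^2+u^2}:\ u\ge0,\ s^2+u^2\le1\Big\}.
\end{equation}
In particular, $\delta$ is continuous and $\delta\ge\bar\delta\ge-1$. Moreover:
\begin{itemize}
\item[(i)] If $s'\ge2s$, then $\delta(s,s')=\frac12(s'/s-1)$.
\item[(ii)] If $0<\theta<1$, then $\delta(\theta s,\theta s')\ge\delta(s,s')$, strictly unless $(\theta s,\theta s')$ is a jump.
\item[(iii)] If $y\ge\frac12$, then $(y+\delta(s,s'))^2/s'^2\le y^2/s^2+1-2y$.
\end{itemize}
\end{lemma}
\begin{proof}
The derivative of the quotient in \eqref{deltamax} has the sign of $bs^2+2s^2u-bu^2$. So the quotient increases strictly up to $u^*=s(s+s')/b$ and decreases afterwards, with $u^*=\infty$ if $b=0$. For $b>0$, its value at $u^*$ is $\frac12(s'/s-1)$, and $s^2+(u^*)^2=2s^2/(1-s/s')$. Its value at $u=\sqrt{1-s^2}$ is $\bar\delta(s,s')$. This proves \eqref{deltamax}.

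If $s'\ge2s$, then $2s^2\le\frac12\le1-s/s'$, so $u^*$ is feasible and (i) follows. By homogeneity, $\delta(\theta s,\theta s')$ is the maximum of the same quotient subject to $s^2+u^2\le\theta^{-2}$. The quotient increases strictly on this larger range unless $(\theta s,\theta s')$ is a jump, which gives (ii).

For (iii), let $u$ be optimal and $G^2=s^2+u^2\le1$. By the Cauchy--Schwarz inequality,
\[
(y+\delta)^2=\Big(s\Big(\frac ys-\frac s{G^2}\Big)+b\,\frac u{G^2}\Big)^2
\le s'^2\Big(\frac{y^2}{s^2}-\frac{2y-1}{G^2}\Big)\le s'^2\Big(\frac{y^2}{s^2}+1-2y\Big).\qedhere
\]
\end{proof}

Along a path we have $F_{N+1}=\prod_{k=1}^N\rho_k$, where $\rho_k=\frac{s_k}{s_{k+1}}(1+t_k\delta(s_k,s_{k+1}))_+$. Part (iii) with $y=\frac12$ and with $y=1/t_k$ gives
\begin{equation}\label{rho}
\rho_k\le\frac{t_k}2+\Big(1-\frac{t_k}2\Big)\frac{s_k}{s_{k+1}}\le1,\qquad \rho_k^2\le1-t_k(2-t_k)s_k^2 .
\end{equation}
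The first inequality is an equality for a jump.

\begin{lemma}\label{lem:attain}
The supremum in \eqref{W} is positive and attained. On an optimal path, $F_k=U_k(s_k)>0$ for all $k$.
\end{lemma}
\begin{proof}
A path with $s_1=\dots=s_N$ small has positive value. Let $\bar s$ be a limit point of a maximizing sequence of paths. If $\bar s_1>0$, then $\bar s$ is optimal by continuity. Otherwise, let $j\le N$ be the last index with $\bar s_j=0$, and let $C=\prod_{k>j}\rho_k$, evaluated at $\bar s$. By \eqref{rho}, $0<W\le Ct_j/2$. Replace $\bar s_1,\dots,\bar s_j$ by a small $\varepsilon>0$. The resulting path has value
\[
C\Big(\frac{t_j}2+\Big(1-\frac{t_j}2\Big)\frac{\varepsilon}{\bar s_{j+1}}\Big)\prod_{k<j}(1-t_k\varepsilon^2)>\frac{Ct_j}2,
\]
a contradiction. On an optimal path all factors are positive. If $F_k<U_k(s_k)$, we could therefore increase $F_{N+1}$ by changing $s_1,\dots,s_{k-1}$.
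\end{proof}

\begin{lemma}\label{lem:step}
Let $x\in X$ with $f(x)>0$, $g\in\partial f(x)$, $t\in(0,2)$, and $y=x-tf(x)g/\|g\|^2$. For every $s'\in(0,1]$,
\[
E(y,s')\le\sup_{0<s\le s'}\big(1+t\delta(s,s')\big)_+E(x,s).
\]
\end{lemma}
\begin{proof}
By (E2), there is a minorant $\ell$ with gradient $q$ such that $\|q\|\le s'$ and $\ell(y)=E(y,s')$. Put $m=\ell(x)\le f(x)$.

Suppose first that $m>0$. Let $\tilde g=mg/f(x)$, so that $0<\|\tilde g\|\le1$. Since $f\ge0$ on $X$, the function $m+\langle\tilde g,\cdot-x\rangle$ is a minorant. Also $y=x-tm\tilde g/\|\tilde g\|^2$, and hence
\begin{equation}\label{ly}
E(y,s')=m\Big(1-t\,\frac{\langle q,\tilde g\rangle}{\|\tilde g\|^2}\Big).
\end{equation}
Let $p$ be the point of least norm on the segment $[q,\tilde g]$, and let $s=\|p\|\le s'$. The function $m+\langle p,\cdot-x\rangle$ is a convex combination of two minorants. It is positive at $x$ and nonpositive at $x^\star$, so $s>0$. By (E2), $m\le E(x,s)$.

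By the choice of $p$, the components of $q$ and $\tilde g$ along $p/s$ are at least $s$. Their components orthogonal to $p$ therefore have norms at most $b=\sqrt{s'^2-s^2}$ and $u=\sqrt{\|\tilde g\|^2-s^2}$, respectively. Thus
\begin{equation}\label{angle}
-\langle q,\tilde g\rangle\le bu-s^2 .
\end{equation}
Now \eqref{deltamax} and \eqref{ly} give $E(y,s')\le(1+t\delta(s,s'))m$, and the claim follows.

Suppose next that $m\le0$. Let $\bar x$ be the minimizer nearest to $x$, and put $z=(1-\frac t2)x+\frac t2\bar x$. Then $\ell(z)\le0$. Since $\langle g,x-\bar x\rangle\ge f(x)$,
\[
\|y-z\|=\frac t2\,\Big\|x-\bar x-\frac{2f(x)}{\|g\|^2}g\Big\|\le\frac t2\|x-\bar x\| .
\]
Hence $E(y,s')=\ell(y)\le\frac t2s'\dist(x,X^\star)$. As $s\to0$, we have $s(1+t\delta(s,s'))\to ts'/2$, so the claim follows from (E3).
\end{proof}

\begin{theorem}\label{thm:main}
Let $t_1,\dots,t_N\in(0,2)$. Under the standing assumptions, Algorithm~\ref{alg} with step size \eqref{polyak} satisfies
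\[
f(x^{N+1})-f^\star\le BR\;W(t_1,\dots,t_N).
\]
\end{theorem}
\begin{proof}
By (E1), Lemma~\ref{lem:step} and induction on $k$, after $k-1$ iterations we have $E(x^k,s)\le U_k(s)$ for all $s\in(0,1]$. Fix an optimal path. By Lemma~\ref{lem:attain},
\begin{equation}\label{EF}
E(x^k,s_k)\le F_k,\qquad k=1,\dots,N+1 .
\end{equation}
For $k=N+1$, this reads $f^{N+1}\le W$.
\end{proof}

The next theorem shows that the bound is attained. The function has the triangular form introduced by Harvey, Liaw, Plan and Randhawa \cite{harvey}; see also \cite{ks} and \cite[Theorem 2.6]{zg}. Its coefficients come from an optimal path.

\begin{theorem}\label{thm:tight}
Let $t_1,\dots,t_N\in(0,2)$. There is a piecewise linear convex function on $X=\mathbb R^{N+1}$ with $1$-bounded subgradients and $f^\star=f(0)=0$, and a run of Algorithm~\ref{alg} with step size \eqref{polyak} and $\|x^1\|=1$, such that $f(x^{N+1})=W(t_1,\dots,t_N)$.
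\end{theorem}
\begin{proof}
Fix an optimal path. Let $b_k=\sqrt{s_{k+1}^2-s_k^2}$, and let $u_k$ attain \eqref{deltamax} for $(s_k,s_{k+1})$. Define
\[
p^1=s_1e_1,\qquad p^{k+1}=p^k+b_ke_{k+1},\qquad g^k=p^k-u_ke_{k+1}\quad(k\le N),\qquad g^{N+1}=p^{N+1}.
\]
Then $\|p^k\|=s_k$ and $0<\|g^k\|\le1$. Let $f$ be the maximum of $0$ and of all the functions $\langle g^k,\cdot\rangle$ and $\langle p^k,\cdot\rangle$. Put $x^1=e_1$ and $x^{k+1}=x^k-t_kF_kg^k/\|g^k\|^2$.

The point $x^k$ lies in the span of $e_1,\dots,e_k$, and
$\langle p^{k+1},g^k\rangle=s_k^2-b_ku_k=-\delta(s_k,s_{k+1})\|g^k\|^2$. By induction on $k$,
\[
\langle g^j,x^k\rangle=\langle p^j,x^k\rangle=F_k,\qquad j\ge k .
\]
It remains to show that $f(x^k)=F_k$ for all $k$. Then $g^k\in\partial f(x^k)$, and the points $x^k$ form the required run.

Suppose that $k$ is the first index with $f(x^k)>F_k$. The points $x^1,\dots,x^k$ are then generated by the algorithm, so \eqref{EF} holds for this $k$. There are $i<k$ and $q\in\{g^i,p^i\}$ with $\langle q,x^k\rangle>F_k$. Since $\langle q,p^k\rangle\le s_i^2\le\|p^k\|^2$, the vector
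\[
p(\alpha)=\frac{s_k}{\sqrt{s_k^2+4\alpha^2}}\big(p^k+\alpha(q-p^k)\big),\qquad0<\alpha<1,
\]
has norm at most $s_k$. The function $\langle p(\alpha),\cdot\rangle$ is a minorant, and its value at $x^k$ exceeds $F_k$ for small $\alpha$. By (E2), this contradicts \eqref{EF}.
\end{proof}

We will also use the following explicit estimates.

\begin{corollary}\label{cor:bounds}
For every $j\in\{1,\dots,N\}$,
\[
\max\Big\{\frac{t_N}2,\ \frac38\Big(1+\sum_{k=1}^Nt_k\Big)^{-1/2}\Big\}\le W(t_1,\dots,t_N)\le\frac12\max_{j\le k\le N}t_k+\Big(\sum_{k=j}^Nt_k(2-t_k)\Big)^{-1/2}.
\]
\end{corollary}
\begin{proof}
Let $T=\sum_kt_k$. The path $s_1=\dots=s_N=s\le\frac12(1+T)^{-1/2}$ has value at least $(1-Ts^2)\max\{t_N/2,s\}$. The lower bounds follow by letting $s\to0$ and by taking $s=\frac12(1+T)^{-1/2}$.

For the upper bound, consider the run in Theorem~\ref{thm:tight}. Let $\bar t=\max_{j\le k\le N}t_k$, let $f^i=\min_{j\le k\le N}f^k$ with $j\le i\le N$, and put $z=(1-\bar t/2)x^i+(\bar t/2)x^\star$. Then $2f(z)\le(2-t_k)f^k$ for $i\le k\le N$. Lemma~\ref{lem:basic} gives $\|x^{N+1}-z\|\le\|x^i-z\|\le\bar t/2$. Hence $f^{N+1}\le f^i+\bar t/2$, and \eqref{fejer} bounds $f^i$.
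\end{proof}

\section{Constant relaxation ($t_k=t$)}\label{sec:const}

In this section $t\in(0,2)$ is fixed, and $W_N(t)=W(t,\dots,t)$ with $N$ arguments. The last factor in \eqref{W} is $\chi(s_N)_+$, where
\[
\chi(s)=1+t\delta(s,1)=\begin{cases}1-\frac t2+\frac t{2s},&0<s\le\frac12,\\[2pt] 1+t-2ts^2,&\frac12\le s\le1.\end{cases}
\]
This function is continuously differentiable. The following lemma implies that, in the instance of Theorem~\ref{thm:tight}, only $g^N$ can have norm less than one.

\begin{lemma}\label{lem:last}
On an optimal path, $(s_k,s_{k+1})$ is not a jump for any $k<N$. Consequently,
\begin{equation}\label{reduced}
W_N(t)=\max_{\mathrm{paths}}\ s_1\,\chi(s_N)_+\prod_{k<N}\big(1+t\bar\delta(s_k,s_{k+1})\big)_+ .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that an optimal path has a jump at $k<N$, with ratio $\xi=s_{k+1}/s_k$. We first show that $\xi\ge2$. Multiply $s_{k+1},\dots,s_N$ by a number $\theta<1$ close to one. The $k$th factor in \eqref{W} becomes $1-\frac t2+\frac t2\theta\xi$, and the last becomes $\chi(\theta s_N)$. The other factors do not decrease, by Lemma~\ref{lem:delta}(ii). Optimality therefore gives the first inequality in
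\[
\frac{t\xi}{2-t+t\xi}\ \ge\ -\frac{s_N\chi'(s_N)}{\chi(s_N)}\ \ge\ \frac{2t}{2+t}.
\]
For the second, note that $-s\chi'/\chi$ equals $t/(t+(2-t)s)$ for $s\le\frac12$ and $4ts^2/(1+t-2ts^2)$ for $s\ge\frac12$. On the set where $\chi>0$, it is thus smallest at $s=\frac12$. Hence $\xi\ge2$.

Now replace $s_{k+1}$ by $s_{k+2}/\xi$. This exchanges the ratios $\xi$ and $\xi'=s_{k+2}/s_{k+1}$. The factor with ratio $\xi$ is unchanged, by Lemma~\ref{lem:delta}(i), and the other pair is scaled by $1/\xi$. By Lemma~\ref{lem:delta}(ii), the new path is also optimal and has a jump at $k$. By the previous paragraph, $\xi'\ge2$.

Of these two optimal paths, take one in which the ratio at $k$ does not exceed the ratio at $k+1$, and decrease its entry $s_{k+1}$ slightly. The product of the two factors keeps the form $\frac14(2-t+t\xi)(2-t+t\xi')$. Since $\xi\xi'$ is fixed and $\xi+\xi'$ increases strictly, this product increases, a contradiction. Formula \eqref{reduced} follows because $\bar\delta\le\delta$.
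\end{proof}

Paths with $s_N<1$ correspond one-to-one to numbers $\beta_0\in(0,1)$ and $\beta_1,\dots,\beta_{N-1}\in[0,1)$ through the first of the relations
\begin{equation}\label{beta}
c_k:=1-s_k^2=\prod_{j=0}^{k-1}(1-\beta_j^2),\qquad 1+\bar\delta(s_k,s_{k+1})=c_k(1+\beta_k).
\end{equation}
Here $\beta_0=s_1$, and we put $\beta_N=1$. For $t=1$, these variables reduce \eqref{reduced} to a problem in one variable. Let $\omega(v)=4v^2/(4v^2-1)$, and for $\mu\ge1$ define
\[
A_N(\mu)=\frac{1}{\sqrt{2N+2\mu-1}}\prod_{i=1}^{N-1}\omega(\mu+i)^i,\qquad
\sigma_N(\mu)=\Big(1-\frac{2\mu}{2\mu+1}\prod_{i=1}^{N-1}\omega(\mu+i)\Big)^{1/2}.
\]

\begin{theorem}\label{thm:one}
Let $Z_N$ be as in \eqref{ZG}. If $N\le4$, then $W_N(1)=Z_N$. If $N\ge5$, then
\[
W_N(1)=\max_{\mu\ge1}\ A_N(\mu)\,\frac{1+\sigma_N(\mu)}{2\sigma_N(\mu)}\ >\ Z_N .
\]
\end{theorem}
\begin{proof}
Since $\chi(1)=0$, a maximizer of \eqref{reduced} has $s_N<1$. The logarithm of the objective is
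\[
\ln\beta_0+\sum_{k=1}^{N-1}\ln(1+\beta_k)+\sum_{k=0}^{N-1}(N-1-k)\ln(1-\beta_k^2)+\ln\chi\big(\sqrt{1-c_N}\big).
\]
For $1\le k<N$, its derivative in $\beta_k$ at $\beta_k=0$ equals one, so the maximizer is interior. Let $\mu$ be the derivative of the last term with respect to $\ln c_N$ at the maximizer:
\begin{equation}\label{mu}
\mu=1\quad\text{if }s_N\ge\tfrac12,\qquad \mu=\frac{1-s_N}{2s_N^2}>1\quad\text{if }s_N<\tfrac12 .
\end{equation}
With $M=N-1+\mu$, the stationarity conditions are
\begin{equation}\label{stat}
\beta_0^2=\frac1{2M+1},\qquad\beta_k=\frac1{2(M-k)+1}\quad(1\le k<N).
\end{equation}
For any $\mu\ge1$, the numbers \eqref{stat} define a path. By induction, it satisfies $c_k(1+\beta_k)=\prod_{j=0}^{k-1}\omega(M-j)$ for $k<N$. Hence $s_N=\sigma_N(\mu)$, and the objective in \eqref{reduced} equals $A_N(\mu)\chi(\sigma_N(\mu))$. We conclude that
\[
W_N(1)=\max_{\mu\ge1}A_N(\mu)\chi(\sigma_N(\mu)).
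\]
We also note that
\begin{equation}\label{ZN}
2\big(1-\sigma_N(1)^2\big)=\prod_{i=1}^N\omega(i),\qquad 2\big(1-\sigma_N(1)^2\big)A_N(1)=Z_N .
\end{equation}

Let $N\ge5$. Since $\prod_{i=1}^5\omega(i)=\frac{65536}{43659}>\frac32$, we have $\sigma_N(1)<\frac12$. By \eqref{beta} and \eqref{stat}, $\sigma_N$ is decreasing. So $\chi(\sigma_N)=(1+\sigma_N)/(2\sigma_N)$ for all $\mu\ge1$, which gives the formula. The strict inequality follows from \eqref{ZN}, because $(1+s)/(2s)>2(1-s^2)$ for $0<s<\frac12$.

Let $N\le4$. By \eqref{mu} and \eqref{ZN}, it suffices to exclude $s_N<\frac12$ at the maximizer. In that case, put $\xi=1/s_N>2$, $w=2\mu-1=\xi^2-\xi-1$ and $z=w(w+8)$. The equation $s_N=\sigma_N(\mu)$ becomes the first equality in
\[
1+\frac1{\xi w}=\prod_{i=0}^{N-1}\omega(\mu+i)\le\prod_{i=0}^{3}\omega(\mu+i)=\frac{(z+7)^2(z+15)^2}{z(z+12)^2(z+16)}<1+\frac{8(z+6)}{z(2z+9)} .
\]
After clearing denominators, the last inequality is $18z^2+882z+11367>0$. It follows that
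\[
4\xi>(w+8)\Big(1-\frac3{2(z+6)}\Big)\ge w+8-\frac2{w+1}=4\xi+\frac{(\xi-2)\big(\xi(\xi-2)^2+1\big)}{\xi^2-\xi},
\]
which is impossible for $\xi>2$.
\end{proof}

The next theorem describes the behavior for large $N$. For the classical step size it gives $W_N(1)=\frac12+\frac1{4N}+\mathcal O(N^{-2})$.

\begin{theorem}\label{thm:asym}
For each fixed $t\in(0,2)$,
\[
W_N(t)=\frac t2+\frac{2-t}{4t^2N}+\mathcal O(N^{-2}).
\]
\end{theorem}
\begin{proof}
Put $a=t/2$ and $\gamma=t(2-t)/2$. All implied constants depend only on $t$.

For the lower bound, take $s_1=1/(t^2N)$ and $s_{k+1}^2=s_k^2+t^2s_1^4$ for $k<N$. For large $N$ this is a path with $s_N<\frac12$. Uniformly in $k<N$,
\[
\frac{s_k}{s_{k+1}}=1-\frac{t^2s_1^2}2+\mathcal O(N^{-3}),\qquad\bar\delta(s_k,s_{k+1})=(t-1)s_1^2+\mathcal O(N^{-3}).
\]
Thus $\rho_k\ge1-\gamma s_1^2+\mathcal O(N^{-3})$ for $k<N$, while $\rho_N\ge a+(1-a)s_1$. The product is at least $a\big(1+\frac{2-t}{2t^3N}\big)+\mathcal O(N^{-2})$.

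For the upper bound, take an optimal path and let $r=\prod_{k<N}\rho_k$. By Corollary~\ref{cor:bounds} and \eqref{rho},
\[
a\le W_N(t)=r\rho_N\le r\le e^{-\gamma(N-1)s_1^2},
\]
so $s_1\to0$. Applying the identity
\begin{equation}\label{cheb}
\big(a+(1-a)v\big)\big(a+(1-a)v'\big)=a+(1-a)vv'-a(1-a)(1-v)(1-v')
\end{equation}
repeatedly to \eqref{rho}, we get $r\le a+(1-a)s_1/s_N$. The two bounds in \eqref{rho} together show that $\rho_N$ is bounded away from one. Since $r\rho_N\ge a$, it follows that $s_N=\mathcal O(s_1)$. One more use of \eqref{cheb} gives
\[
a\le r\rho_N\le a+(1-a)s_1-a(1-a)(1-s_1/s_N)(1-s_N),
\]
and hence $s_N=s_1+\mathcal O(s_1^2)$. Therefore
\[
\ln\frac{W_N(t)}a\le\frac{1-a}a\,s_1-\big(\gamma N-\mathcal O(1)\big)s_1^2\le\frac{2-t}{2t^3N}+\mathcal O(N^{-2}),
\]
where the last step maximizes the quadratic in $s_1$.
\end{proof}

The worst-case functions above depend on $N$. On a fixed function we have $f(x^k)\to f^\star$ by \eqref{fejer}, so one might hope for a rate with a constant depending on $f$. No such rate exists.

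\begin{theorem}\label{thm:slow}
Let $t\in(0,2)$, and let $\varepsilon_k>0$ tend to zero. Let $X$ be the closed unit disc in $\mathbb R^2$. There is a convex function $f:\mathbb R^2\to\mathbb R$ with $1$-bounded subgradients on $X$, and an infinite run of Algorithm~\ref{alg} with step size \eqref{polyak} and $t_k=t$, such that
\[
\limsup_{k\to\infty}\frac{f(x^k)-f^\star}{\varepsilon_k}=\infty .
\]
\end{theorem}
\begin{proof}
Call $q(x)=c(\langle a,x\rangle-\theta)_+^2$ a \emph{piece} if $\|a\|=1$, $\theta>0$ and $0<c\le\frac14$. A supremum of pieces is finite and convex, has minimum $0$ at the origin, and is $1$-Lipschitz on the disc of radius two. We build a list of pieces in stages, starting from one piece that is positive at $x^1=e_1$.

At stage $j$, let $f_j$ be the maximum of the current finite list. Run the method on $f_j$ from $x^1$, always using the gradient of the first maximal piece. A step with the piece $q$ maps $x$ to
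\[
x-\tfrac t2(\langle a,x\rangle-\theta)a .
\]
This does not increase the norm, so the projection is inactive, and it leaves $q$ positive. Hence $f_j(x^k)>0$ for all $k$. Since $f_j(x^k)\to0$ and the distance to each minimizer is nonincreasing, $x^k$ converges to a minimizer $\bar x$. We have $\bar x\ne0$, because $f_j$ vanishes near the origin.

Choose a unit vector $a$ not parallel to $\bar x$, and a number $\theta$, such that $0<\theta<\langle a,\bar x\rangle$. The point $\bar y=\bar x-\frac t2(\langle a,\bar x\rangle-\theta)a$ is not on the line $\mathbb R\bar x$. So there is a piece $q'$, with direction orthogonal to $\bar x$, that is positive at $\bar y$ and zero near $\bar x$. It is positive at only finitely many iterates. After scaling it down, we have $q'(x^k)<f_j(x^k)$ for all $k$.

Append $q'$ and $q=c(\langle a,\cdot\rangle-\theta)_+^2$ to the list. Let $K$ be the first index of the old run with $q(x^K)>f_j(x^K)$. It exists because $q(\bar x)>0$, and $K\to\infty$ as $c\to0$. The new run has the same iterates up to $x^K$, and the same values and gradients before $x^K$. Its next iterate tends to $\bar y$ as $c\to0$. Since $q'$ does not depend on $c$, we can fix $c$ so that $K_j:=K$ exceeds $K_{j-1}+1$ (with $K_0=0$) and the new run satisfies $q'(x^{K_j+1})\ge j\varepsilon_{K_j+1}$.

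For each $k$, the iterate $x^k$, its value and the selected gradient are eventually independent of the stage. The limiting sequence is therefore a run on $f=\sup_jf_j$, and $f(x^{K_j+1})\ge j\varepsilon_{K_j+1}$ for all $j$.
\end{proof}

\section{Adaptive Polyak step sizes}\label{sec:adaptive}

To obtain a rate, one can let $t_k$ decrease or change the denominator in \eqref{polyak}. We treat the two options in turn.

\subsection{Decreasing relaxation}

In high dimension, no black-box first-order method can guarantee an accuracy better than $BR/\sqrt{N+1}$ \cite{drori}. The following sequence was proposed in \cite{zg}, where the argument covers the case $\|g^k\|=B$. We prove the bound in general.

\begin{theorem}\label{thm:linear}
Every relaxation sequence satisfies $W(t_1,\dots,t_N)\ge1/\sqrt{N+1}$. Equality holds for $t_k=1-\frac k{N+1}$.
\end{theorem}
\begin{proof}
On the path $s_k=(N+2-k)^{-1/2}$ we have $\bar\delta(s_k,s_{k+1})=0$, which gives the lower bound.

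Let $L=N+1$ and $t_k=1-k/L$, and take an optimal path. Put $\Psi_0(1)=0$ and
\[
\Psi_k(y)=\frac{L^2(1-t_ky)^2}k=\frac{L^2(1-y)^2}k+2Ly(1-y)+ky^2,\qquad1\le k\le N .
\]
For $k\ge2$ and all $y$, and also for $k=1$ and $y=1$,
\begin{equation}\label{Psi}
\Psi_{k-1}(y)-\Psi_k(y)\ge(1-y)^2-y^2=1-2y .
\end{equation}
We claim that there are numbers $y_k\ge\frac12$, with $y_1=1$, such that
\begin{equation}\label{inv}
F_k^2H_k\le1,\qquad H_k:=y_k^2/s_k^2+\Psi_{k-1}(y_k),\qquad k=1,\dots,N+1.
\end{equation}
This proves the theorem, since $H_{N+1}=y_{N+1}^2+(L-y_{N+1})^2/N\ge L$.

For $k=1$, \eqref{inv} is an equality. Assume that it holds for some $k\le N$. Write $y=y_k$, $t=t_k$, $\delta=\delta(s_k,s_{k+1})$ and $\Phi(v)=v^2/s_{k+1}^2+\Psi_k(v)$. It suffices to find $y_{k+1}\ge\frac12$ with $(1+t\delta)^2\Phi(y_{k+1})\le H_k$.

Let $\hat y=(y+\delta)/(1+t\delta)$, so that $(1+t\delta)(1-t\hat y)=1-ty$. By Lemma~\ref{lem:delta}(iii) and \eqref{Psi},
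\[
(1+t\delta)^2\Phi(\hat y)=(y+\delta)^2/s_{k+1}^2+\Psi_k(y)\le H_k .
\]
If $\hat y\ge\frac12$, take $y_{k+1}=\hat y$. Otherwise take $y_{k+1}=\frac12$. Only the case $\hat y<\frac12$ and $\Phi(\hat y)<\Phi(\frac12)$ needs an argument. Convexity then gives $\Phi(y)\ge\Phi(\frac12)$. Also $\hat y<\frac12$ means $0\le2y-1<-(2-t)\delta$, so $-1\le\delta<0$. From $s_k\le s_{k+1}$ and \eqref{Psi},
\[
H_k\ge\Phi(y)+1-2y\ge\Phi(\tfrac12)-(2-t)|\delta| .
\]
On the other hand, $(1+t\delta)^2\le1-t(2-t)|\delta|$ and $t\Phi(\frac12)\ge\frac1L\cdot\frac{(L+k)^2}{4k}\ge1$. Hence
\[
(1+t\delta)^2\Phi(\tfrac12)\le\Phi(\tfrac12)-(2-t)|\delta|\le H_k.\qedhere
\]
\end{proof}

This sequence depends on $N$. For step sizes fixed in advance, not knowing $N$ costs a factor of order $\sqrt{\log N}$ \cite{ks}. For the Polyak step size the cost is $N^{1/6}$. As in \cite{ks}, the lower bound compares the size of a single step with the sum of all steps.

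\begin{theorem}\label{thm:anytime}
Every infinite sequence in $(0,2)$ satisfies
$\limsup_{N\to\infty}N^{1/3}W(t_1,\dots,t_N)\ge\frac13$.
For $t_k=k^{-1/3}$, we have $W(t_1,\dots,t_N)\le3N^{-1/3}$ for all $N$.
\end{theorem}
\begin{proof}
Suppose that the upper limit is less than $\frac13$. By Corollary~\ref{cor:bounds}, $t_N\le\frac23N^{-1/3}$ for large $N$, so $\sum_{k\le N}t_k\le N^{2/3}+\mathcal O(1)$. The same corollary then shows that the upper limit is at least $\frac38$, a contradiction. For $t_k=k^{-1/3}$, the corollary with $j=\lceil N/2\rceil$ gives $W\le(2^{-2/3}+\sqrt2)N^{-1/3}$.
\end{proof}

\subsection{A nondecreasing denominator}

We now consider
\begin{equation}\label{mono}
h_k=\frac{t_k(f(x^k)-f^\star)}{G_k^2},\qquad\|g^k\|\le G_k,\qquad 0<G_1\le\dots\le G_N\le B .
\end{equation}
One choice is $G_k=B$. Another is $G_k=\max_{j\le k}\|g^j\|$, which needs no more information than \eqref{polyak}. A different safeguard against small denominators is studied in \cite{oikonomou}.

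Let $V(t_1,\dots,t_N)$ be defined by \eqref{W} with $\bar\delta$ in place of $\delta$, and write $V_N(t)$ when $t_k=t$. This supremum is positive and attained, because the objective extends continuously by zero to $s_1=0$. In this subsection, $F_k$ and $U_k$ are also formed with $\bar\delta$. As before, $F_k=U_k(s_k)>0$ on an optimal path.

\begin{theorem}\label{thm:mono}
Suppose that $t_k\in(0,1]$ for all $k$, or that $t_k=t\in(0,2)$ for all $k$. Under the standing assumptions, Algorithm~\ref{alg} with step size \eqref{mono} satisfies
\[
f(x^{N+1})-f^\star\le BR\;V(t_1,\dots,t_N).
\]
Equality holds on an instance in $\mathbb R^{N+1}$ with $\|g^k\|=B$ for all $k$. Moreover, $V_N(1)=Z_N$, and
\begin{equation}\label{Vrate}
\tfrac12\,N^{-(2-t)/4}\le V_N(t)\le\tfrac6{\sqrt t}\,N^{-(2-t)/4},\qquad t\in(0,2).
\end{equation}
\end{theorem}
\begin{proof}
Fix an optimal path and put $G_{N+1}=1$. It suffices to prove \eqref{EF}. The case $k=N+1$ is the upper bound, and the proof of Theorem~\ref{thm:tight} then applies with $u_k=\sqrt{1-s_k^2}$ and gives equality.

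\smallskip
\emph{The case $t_k\le1$.} We first show that Lemma~\ref{lem:step} holds with $\bar\delta$ in place of $\delta$ when $y=x-tf(x)g$, $\|g\|\le1$ and $t\le1$. Take $\ell$, $q$ and $m$ as in that lemma, and put $\gamma=-\langle q,g\rangle\in[-1,1]$. Then $E(y,s')=m+t\gamma f(x)$.

Let $p=(1-\alpha)q+\alpha g$ be the point of least norm on $[q,g]$, and put $s=\|p\|$ and $\bar m=(1-\alpha)m+\alpha f(x)$. Thus $\bar m+\langle p,\cdot-x\rangle$ is a minorant and $m\le\bar m\le f(x)$. We claim that
\[
m+t\gamma f(x)\le(1+t\gamma)\bar m .
\]
This is clear if $\gamma\le0$. If $\gamma>0$, it follows from
\[
\frac\alpha{1-\alpha}=\frac{\|q\|^2+\gamma}{\|g\|^2+\gamma}\ge\frac{\gamma^2+\gamma}{1+\gamma}\ge t\gamma .
\]
We may assume $E(y,s')>0$. Then $\bar m>0$, so $s>0$ and $\bar m\le E(x,s)$. The argument for \eqref{angle} gives $\gamma\le\bar\delta(s,s')$, and the variant of the lemma follows.

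This argument uses no bound on subgradients other than $g$, so we may apply it at iteration $k$ to the function $f/G_k$. The envelope $E_G$ of $f/G$ is nonincreasing in $G$. By induction, $E_{G_k}(x^k,s)\le U_k(s)$. Since $E\le E_{G_k}$, we obtain \eqref{EF}.

\smallskip
\emph{The case $t_k=t\in(1,2)$.} Here we use the moving reference point of \cite{zg-last}, with weights taken from the optimality conditions of the path. The last factor is positive, so $s_N<1$ and \eqref{beta} applies. Write the $k$th factor as
\[
1-t+tc_k(1+\beta_k)=\lambda_k(1+\beta_k),\qquad\lambda_k>0,
\]
and put $\nu_k=tc_k/\lambda_k$ and $\Omega_k=\sum_{j>k}\nu_j$. For $1\le k<N$, the derivative of $\ln F_{N+1}$ in $\beta_k$ is
$\nu_k/(1+\beta_k)-2\beta_k\Omega_k/(1-\beta_k^2)$, which is positive at $\beta_k=0$. The maximizer is therefore interior, and
\[
2\Omega_0\beta_0^2=1-\beta_0^2,\qquad2\Omega_k\beta_k=\nu_k(1-\beta_k)\quad(1\le k\le N),
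\]
the case $k=N$ being trivial. Put $\pi_k=c_k/(2\Omega_{k-1})$ for $k\le N$, and $\pi_{N+1}=4\pi_N$. These equations give
\begin{equation}\label{pi}
\pi_1=s_1^2,\qquad t\pi_k=\frac{\lambda_k\beta_k}{1+\beta_k},\qquad\pi_{k+1}=(1+\beta_k)^2\pi_k .
\end{equation}
Let $\eta_k=\pi_k-s_k^2$, so that $\eta_1=0$. For a fixed $k\le N$, write $\lambda=\lambda_k$, $\beta=\beta_k$ and $\tau=t(1+\beta)/\beta$. The definition of $\lambda$, together with \eqref{beta} and \eqref{pi}, yields
\begin{equation}\label{ids}
1-\lambda=ts_k^2-\frac{(t-1)\beta}{1+\beta},\qquad
\tau\eta_k=2\lambda-t-\frac{1-\lambda}\beta,\qquad
\frac{t\eta_{k+1}}\beta=\tau\eta_k+1-\lambda .
\end{equation}

We show by induction that $\eta_k\le(2-t)\pi_k$ and $\lambda_k\le1$. The first inequality holds for $k=1$. If it holds for $k$, then $s_k^2\ge(t-1)\pi_k$. By \eqref{pi} and \eqref{ids}, $1-\lambda\ge(t-1)(\lambda-1)\beta/(1+\beta)$, which forces $\lambda\le1$. The last two identities in \eqref{ids} then give
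\[
t\eta_{k+1}\le\beta(\lambda+1-t)\le(2-t)\lambda\beta\le(2-t)\,t\pi_{k+1},
\]
which completes the induction. The second identity excludes $\lambda_1=1$, so the third gives $0<\eta_2\le\dots\le\eta_{N+1}$.

Next, for $k\ge2$ and all real $a$ and $v$,
\begin{equation}\label{sos}
\frac{v^2}{\eta_k}+ta\big((2\lambda-t)a-2v\big)-\frac{(v+(1-\lambda)a)^2}{\eta_{k+1}}
=\Big(\frac1{\eta_k}-\frac1{\eta_{k+1}}\Big)(v-\tau\eta_ka)^2\ge0 .
\end{equation}
To check this, compare the coefficients of $av$ and $a^2$ using the following consequences of \eqref{ids}:
\[
\tau-\frac{\tau\eta_k}{\eta_{k+1}}=t+\frac{1-\lambda}{\eta_{k+1}},\qquad
\Big(t+\frac{1-\lambda}{\eta_{k+1}}\Big)\tau\eta_k=t(2\lambda-t)-\frac{(1-\lambda)^2}{\eta_{k+1}} .
\]
The second of these also shows that the left-hand side of \eqref{sos} vanishes for $k=1$ and $v=0$, with the convention $0/0=0$.

Now put $z^1=x^\star$, $\phi_1=0$, and
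\[
z^{k+1}=\lambda_kz^k+(1-\lambda_k)x^k,\qquad\phi_{k+1}=\lambda_k\phi_k+(1-\lambda_k)f^k,\qquad
P_k=\|x^k-z^k\|^2+\frac{\phi_k^2}{\eta_kG_k^2}.
\]
By convexity, $z^k\in X$ and $f(z^k)\le\phi_k$. With $a=f^k/G_k$ and $v=\lambda\phi_k/G_k$, Lemma~\ref{lem:basic} gives
\[
\|x^{k+1}-z^{k+1}\|^2\le\lambda^2\|x^k-z^k\|^2-ta\big((2\lambda-t)a-2v\big).
\]
By \eqref{sos} and $G_{k+1}\ge G_k$, it follows that $P_{k+1}\le\lambda_k^2P_k$. Since $P_1\le1$ and $G_k\le1$, the Cauchy--Schwarz inequality and \eqref{pi} give
\[
E(x^k,s_k)\le\phi_k+s_k\|x^k-z^k\|\le\sqrt{\pi_kP_k}\le s_1\prod_{j<k}\lambda_j(1+\beta_j)=F_k .
\]

\smallskip
\emph{The value of $V_N(t)$.} For $t=1$, repeat the first part of the proof of Theorem~\ref{thm:one} with $2(1-s^2)$ in place of $\chi(s)$. Then $\mu=1$, and \eqref{ZN} gives $V_N(1)=Z_N$.

For the upper bound in \eqref{Vrate}, let $b_k=\sqrt{s_{k+1}^2-s_k^2}$. Then
\[
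\sum_{k=1}^N\bar\delta(s_k,s_{k+1})\le\sum_{k=1}^N(b_k-s_k^2)=-Ns_1^2+\sum_{k=1}^N\big(b_k-(N-k)b_k^2\big)\le-Ns_1^2+\frac54+\frac{\ln N}4 .
\]
Hence $V_N(t)\le e^{5t/4}N^{t/4}\max_{s>0}se^{-tNs^2}=e^{5t/4}N^{t/4}/\sqrt{2etN}$, which implies the stated bound.

For the lower bound, take $s_k^2=1/(4j)$ with $j=N+1-k$, for $k\le N$. Then $\bar\delta(s_k,s_{k+1})\ge1/(4j)$, and so
\[
V_N(t)\ge\frac1{2\sqrt N}\prod_{j=1}^N\Big(1+\frac t{4j}\Big)\ge\frac1{2\sqrt N}\prod_{j=1}^N\Big(1+\frac1j\Big)^{t/4}=\frac{(N+1)^{t/4}}{2\sqrt N}.\qedhere
\]
\end{proof}

We do not know whether the first statement of Theorem~\ref{thm:mono} extends to nonconstant sequences with terms larger than one.

\section{Convex feasibility problem}\label{sec:feas}

Let $C_1,\dots,C_m\subseteq\mathbb R^n$ be closed convex sets with a common point $x^\star$, and let $\|x^1-x^\star\|\le R$. The relaxed greedy projection method is
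\begin{equation}\label{greedy}
x^{k+1}=x^k-t\big(x^k-\Pi_{C_{i_k}}(x^k)\big),\qquad i_k\in\operatorname*{argmax}_i\ \dist(x^k,C_i).
\end{equation}
As observed in \cite[Section 4]{zg}, such a step is a Polyak step for $f=\max_i\dist(\cdot,C_i)$. The subgradients it uses have norm one, so the behavior in Example~\ref{ex} cannot occur. The $\mathcal O(N^{-1/4})$ rate deduced in \cite{zg} for $t=1$ is therefore valid, and it extends to the whole range of $t$.

\begin{proposition}
For every $t\in(0,2)$, the iteration \eqref{greedy} satisfies
\[
\max_i\ \dist(x^{N+1},C_i)\le R\,V_N(t)\le\frac{6R}{\sqrt t}\,N^{-(2-t)/4}.
\]
The first inequality is an equality for some run on $N+1$ half-spaces in $\mathbb R^{N+1}$.
\end{proposition}
\begin{proof}
If $f(x^k)>0$, the unit vector $(x^k-\Pi_{C_{i_k}}(x^k))/f(x^k)$ belongs to $\partial f(x^k)$. So \eqref{greedy} is Algorithm~\ref{alg} with step size \eqref{mono} and $G_k=B=1$, and Theorem~\ref{thm:mono} gives the bounds.

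For equality, let $R=1$, take the unit vectors $g^1,\dots,g^{N+1}$ of the instance in that theorem, and put $C_i=\{x:\langle g^i,x\rangle\le0\}$. Along its run, $\dist(x^k,C_i)=\langle g^i,x^k\rangle_+\le F_k$, with equality for $i=k$. Hence this run follows \eqref{greedy} with $i_k=k$, and its final residual is $F_{N+1}=V_N(t)$.
\end{proof}

\end{document}
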